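\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FOT}{\ensuremath{\mathsf{FO^2}}}
\newcommand{\GFT}{\ensuremath{\mathsf{GF^2}}}
\newcommand{\GFTc}{\ensuremath{\mathsf{GF^2_c}}}
\newcommand{\CT}{\ensuremath{\mathsf{C^2}}}
\newcommand{\ML}{\ensuremath{\mathsf{ML}}}
\newcommand{\Amf}{\mathfrak{A}}
\newcommand{\Bmf}{\mathfrak{B}}
\newcommand{\Cmf}{\mathfrak{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\lk}{\mathit{lk}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\st}{\mathit{st}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\sib}{\mathsf{sib}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\nxt}{\mathsf{next}}
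\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\bis}{\boldsymbol{\beta}}

\title{The Decidability Border of Interpolant Existence for\\ Two-Variable Logics with Equivalence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The interpolant existence problem (IEP) asks whether two given formulas of a logic have a Craig interpolant in that logic. Wolter and Zakharyaschev proved it undecidable for two-variable first-order logic with two equivalence relations, using equality and two further binary predicates. We determine exactly which binary predicates cause undecidability. For every choice of the binary predicates allowed in each of the two formulas, we show that the IEP is either elementary or r.e.-complete, and say which. We do this for the two-variable fragment and for its guarded part, with and without constants. In particular, the IEP for the two-variable fragment is undecidable with two equivalence relations, no other binary predicates and no equality. For the guarded part without constants, this case is decidable. There, as long as each formula has at most two equivalence predicates, the IEP is undecidable precisely when both formulas may use one and an ordinary binary predicate may be shared. We also classify the existence of explicit definitions.
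\end{abstract}

\section{Introduction}\label{intro}

A Craig interpolant for formulas $\varphi$ and $\psi$ is a formula $\iota$ with $\varphi\models\iota\models\psi$ whose non-logical symbols occur in both $\varphi$ and $\psi$. In first-order logic, every valid implication has one~\cite{Craig}. This Craig interpolation property (CIP) underlies applications in verification, query rewriting and the construction of explicit definitions.

Many decidable fragments of first-order logic lack the CIP, among them the two-variable fragment \FOT~\cite{MA98}. For such a logic, one can ask of each pair of formulas whether it has an interpolant. This is the interpolant existence problem (IEP); see the survey~\cite{KWZ25}. The IEP is decidable for \FOT{} and the guarded fragment~\cite{JW21}, for description logics with nominals and role inclusions~\cite{AJMOW23}, and for some first-order modal logics~\cite{KWZ23}.

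Wolter and Zakharyaschev~\cite{WZ24} found the first decidable fragments with an undecidable IEP. These are \FOT{} and the two-variable guarded fragment with constants, \GFTc, each with two equivalence relations. Their reduction uses equality and two shared ordinary binary predicates, in addition to the two equivalence predicates. They asked whether equality, or the second equivalence relation, is needed. In related work, Kuijer, Tan, Wolter and Zakharyaschev~\cite{KTWZ25} proved it undecidable whether two formulas of two-variable logic with counting can be separated without counting.

In this paper, we locate the exact border between decidability and undecidability for \FOT, \GFTc, and the constant-free two-variable guarded fragment \GFT. Fix the sets $\sigma_1$ and $\sigma_2$ of binary predicates that may occur in $\varphi(x)$ and $\psi(x)$, respectively, and leave unary predicates unrestricted. Only four numbers matter: the numbers $e_1$ and $e_2$ of equivalence predicates in $\sigma_1$ and $\sigma_2$, the number $e$ of shared equivalence predicates, and the number $r$ of shared ordinary binary predicates. If $e_1\ge3$ or $e_2\ge3$, then already entailment is undecidable. Table~\ref{tab} settles all the other cases. Its entries for \FOT{} and \GFT{} do not change if equality is removed.

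\begin{table}[ht]
\centering
\begin{tabular}{c|l|c|c}
& vocabulary ($e_1,e_2\le2$) & \GFT & \FOT{} and \GFTc\\\hline
1 & $e_1=e_2=0$ & decidable & decidable\\
2 & $r=0$ and $e\le1$ & decidable & decidable\\
3 & $r=0$ and $e=2$ & decidable & undecidable\\
4 & $r\ge1$ and exactly one of $e_1,e_2$ is $0$ & decidable & undecidable\\
5 & $r\ge1$ and $e_1,e_2\ge1$ & undecidable & undecidable
\end{tabular}
\caption{The IEP. Row 1 for \FOT{} is due to~\cite{JW21}, and for \GFT{} it also follows from the CIP~\cite{HM02}. The reductions in~\cite{WZ24} have $e_1=0$, $e_2=2$, $r=2$ and use equality.}\label{tab}
\end{table}

Row 3 says that the theorems of~\cite{WZ24} remain true when equality and \emph{all} ordinary binary predicates are removed. The answers to the two questions mentioned above are special cases of rows 3--5. Rows 3 and 4 also show that guardedness changes the answer. In every undecidable case, one of the two formulas and the whole signature can be fixed. We obtain a similar classification for the explicit definition existence problem (EDEP).

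The paper is organised as follows. Section~\ref{prelims} fixes the logics and tools. Section~\ref{monadic} proves undecidability for two equivalence relations and unary predicates, by encoding counter machines. Section~\ref{onebinary} treats one ordinary binary predicate, by encoding tilings. Section~\ref{decid} gives the decision procedures, and Section~\ref{classif} assembles the classification. Section~\ref{open} lists open problems.

\section{Preliminaries}\label{prelims}

Signatures consist of unary predicates, binary predicates and constants. Every binary predicate is either \emph{ordinary} or an \emph{equivalence predicate}. All structures interpret equivalence predicates by equivalence relations. We consider three logics, each with the variables $x,y$, equality, $\top$ and $\bot$:
\begin{description}
\item[\FOT] consists of all constant-free formulas in these two variables;
\item[\GFTc] allows constants, but only quantifiers of the forms $\exists y\,(\gamma\land\chi)$, where $\gamma$ is an atom containing both $x$ and $y$, and $\exists y\,\chi$, where $x$ is not free in $\chi$ (and the same with $x,y$ swapped);
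\item[\GFT] is the constant-free part of \GFTc.
\end{description}
We also call a formula guarded if it becomes so after rewriting $\forall$ as $\neg\exists\neg$ and distributing over disjunctions. Two more languages will serve for interpolants. \CT{} extends \FOT{} by counting quantifiers $\exists^{\ge n}$. The basic modal language \ML{} is built from unary atoms by the Booleans and $\exists y\,(R(x,y)\land\chi(y))$. We write $\sig(\theta)$ for the signature of $\theta$, and $L(\varrho)$ for the set of $L$-formulas in a signature $\varrho$. As in~\cite{KTWZ25}, input formulas and interpolants have no free variable other than~$x$.

\begin{definition}
An \emph{$L(\varrho)$-separator} for $\theta_1(x)$ and $\theta_2(x)$ is an $L(\varrho)$-formula $\iota(x)$ such that $\theta_1\models\iota$ and $\theta_2\models\neg\iota$. An \emph{$L$-interpolant} for $\varphi$ and $\psi$ is an $L(\sig(\varphi)\cap\sig(\psi))$-separator for $\varphi$ and $\neg\psi$.
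\end{definition}

For sets $\sigma_1,\sigma_2$ of binary predicates, we study the following problem.
\begin{description}
\item[$L$-IEP$(\sigma_1,\sigma_2)$:] given $L$-formulas $\varphi(x)$ and $\psi(x)$ whose binary predicates belong to $\sigma_1$ and $\sigma_2$, respectively, decide whether they have an $L$-interpolant.
\end{description}
We use two known upper bounds.
\begin{description}
\item[(F1)] Satisfiability of \FOT-formulas with at most two equivalence predicates is decidable~\cite{KO12}, in \textsc{2NExpTime}~\cite{KMPT14}.
\item[(F2)] The IEP for \FOT{} without equivalence predicates is in \textsc{coN2ExpTime}~\cite{JW21}.
\end{description}

Let $\varrho$ be constant-free. The \emph{$\varrho$-atoms of a point} are the atoms $P(x)$ and $R(x,x)$ over $\varrho$ that it satisfies. The \emph{link} $\lk_\varrho(a,a')$ is the set of atoms $R(x,y)$ and $R(y,x)$, with $R\in\varrho$, that are true of $(a,a')$.

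\begin{definition}\label{defbis}
A relation $\bis$ between the points of $\Amf$ and $\Bmf$ is an \emph{$\FOT(\varrho)$-bisimulation} if every point of either structure occurs in it and, for all $(a,b)\in\bis$:
\begin{enumerate}
\item $a$ and $b$ have the same $\varrho$-atoms;
\item for every $a'\ne a$, there is $b'\ne b$ with $(a',b')\in\bis$ and $\lk_\varrho(a,a')=\lk_\varrho(b,b')$;
\item for every $b'\ne b$, there is $a'\ne a$ with $(a',b')\in\bis$ and $\lk_\varrho(a,a')=\lk_\varrho(b,b')$.
\end{enumerate}
For a \emph{$\GFT(\varrho)$-bisimulation}, conditions 2 and 3 are required only for non-empty links. \emph{Weak} bisimulations of either sort are obtained by deleting `$\ne a$' and `$\ne b$'.
\end{definition}

$\ML(\varrho)$-bisimulations are the usual modal ones: related points satisfy the same unary predicates in $\varrho$ and, for $R\in\varrho$, each $R$-successor of one of them is related to an $R$-successor of the other. We say that $\theta_1,\theta_2$ have \emph{bisimilar models} if there are $\Amf_j\models\theta_j(a_j)$, $j=1,2$, and a bisimulation containing $(a_1,a_2)$. For \ML{} and \GFT, the largest bisimulation $\sim$ on the disjoint union of the two models is then an equivalence relation that contains the given bisimulation.

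The following criterion is standard~\cite{JW21,WZ24,KTWZ25}. Its proof by compactness and $\omega$-saturation applies to our structures because they form an elementary class.

\begin{lemma}\label{criterion}
Let $L\in\{\ML,\GFT,\FOT\}$. First-order formulas $\theta_1(x),\theta_2(x)$ have no $L(\varrho)$-separator iff they have $L(\varrho)$-bisimilar models.
\end{lemma}

Equality and counting do not help to separate equality-free formulas. We show this by the familiar device of $\omega$-expansions, cf.~\cite{KTWZ25}.

\begin{lemma}\label{blowup}
Let $\theta_1,\theta_2$ be equality-free, and let $\varrho$ be constant-free.
\begin{enumerate}
\item If they have a $\CT(\varrho)$-separator, they have an equality-free $\FOT(\varrho)$-separator. If they have a $\GFT(\varrho)$-separator, they have an equality-free one.
\item If they have weakly $\FOT(\varrho)$-bisimilar models, they have no $\CT(\varrho)$-separator. If they have weakly $\GFT(\varrho)$-bisimilar models, they have no $\GFT(\varrho)$-separator.
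\end{enumerate}
\end{lemma}
\begin{proof}
For a structure $\Amf$ with domain $A$, let $\Amf^\omega$ have domain $A\times\N$. Its relations are pulled back along the projection to $A$, and each constant $c$ denotes $(c^\Amf,0)$. Equality-free formulas have the same truth value at $(a,k)$ and at $a$.

For each $\CT(\varrho)$-formula $\iota$ with at most one free variable, we define an equality-free \FOT-formula $\iota^\circ$ such that $\Amf^\omega\models\iota(a,k)$ iff $\Amf\models\iota^\circ(a)$. The only non-trivial case is $\iota=\exists^{\ge n}y\,\chi$, $n\ge1$. Here $\chi$ is a Boolean combination of atoms in both variables and of formulas with at most one free variable, which we translate first. Obtain $\chi^{\ne}$ by replacing $x=y$ with $\bot$. Obtain $\chi^=$ by replacing $x=y$ with $\top$ and identifying the free variable $y$ with $x$. Put $\iota^\circ=\chi^=\lor\exists y\,\chi^{\ne}$, omitting the first disjunct if $n\ge2$ or $x$ is not free in $\chi$. This is correct because the number of witnesses other than $(a,k)$ is zero or infinite. If $\iota$ is guarded, so is $\iota^\circ$. If $\iota$ separates $\theta_1$ and $\theta_2$, so does $\iota^\circ$. This proves 1. Item 2 follows, since weak bisimulations preserve the equality-free formulas of the corresponding logic.
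\end{proof}

Given equivalence predicates $E_1,E_2$, we call the classes of $E_1\cap E_2$ \emph{cells}. As in~\cite{KO12,KMPT14}, it is convenient to view a cell as an edge joining its $E_1$-class to its $E_2$-class.

\section{Undecidability with Two Equivalence Relations and Unary Predicates}\label{monadic}

A \emph{two-counter machine} has a finite set $\Lambda$ of instructions and a successor relation on $\Lambda$. Each $\ell\in\Lambda$ has effects $\delta_1(\ell),\delta_2(\ell)\in\{-1,0,1\}$ and a set $\zeta(\ell)\subseteq\{1,2\}$ of tested counters. A \emph{run} is an infinite sequence $\ell_0\ell_1\dots$ of successive instructions such that the numbers $n_k(t)=\sum_{s<t}\delta_k(\ell_s)$ are non-negative, and $n_k(t)=0$ whenever $k\in\zeta(\ell_t)$. We fix a machine for which the set of words $w\in\Lambda^+$ that are prefixes of runs is co-r.e.-hard. To obtain one, take a machine with an r.e.-complete halting problem~\cite{Minsky} and put in front of it a loop that loads the input.

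We construct $\varphi$ and $\psi_w$ with the shared signature $\varrho=\{E_1,E_2,O,S\}\cup\Lambda$, where $O$ (`odd'), $S$ (`start') and the instructions are unary predicates. We read a structure as a directed graph. Its \emph{vertices} are the pairs $(i,K)$ with $K$ an $E_i$-class. A point outside $O$ goes from its $E_1$-class (its \emph{source}) to its $E_2$-class (its \emph{target}). A point in $O$ goes from its $E_2$-class to its $E_1$-class. So the points of a class are split by $O$ into \emph{incoming} and \emph{outgoing} ones. For $i=1,2$, put
\begin{align*}
\sib_i(x,y)&=E_i(x,y)\land\neg E_{3-i}(x,y)\land(O(x)\leftrightarrow O(y)),\\
\tgt(x,y)&=(\neg O(x)\land E_2(x,y))\lor(O(x)\land E_1(x,y)),\\
\nxt(x,y)&=\tgt(x,y)\land(O(x)\leftrightarrow\neg O(y)).
\end{align*}
Thus $\nxt(x,y)$ says that the target of $x$ is the source of $y$.

The formula $\varphi$ does not depend on $w$. It says that the unary predicates in $\varrho$ are constant on cells and that, for a fresh $Q$,
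\[
\forall x,y\,\big(\sib_i(x,y)\to(Q(x)\leftrightarrow\neg Q(y))\big),\qquad i=1,2.
\]

Here is the idea behind $\neg\psi_w$. By $\varphi$, at most two cells enter or leave any vertex, while $\neg\psi_w$ will ask for at least three. In bisimilar models, this makes all points entering a vertex bisimilar, and likewise all points leaving it. So the bisimulation classes form layers, one for each moment of time. The value of counter $k$ is the number of cells of a layer that carry a token $T_k$. Tokens travel along disjoint paths, and are created and removed by a single head $T_0$. A zero test reaches all tokens because the whole layer carries the same instruction. Using bisimilarity to synchronise a layer whose size stores a counter is an idea of~\cite{KTWZ25}. There, counting quantifiers and an ordinary binary predicate are available, and separators cannot count. Here, interpolants may use the full language of the input.

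We use fresh unary predicates $K_1,K_2,K_3,T_0,T_1,T_2$ and the formulas
\[
\inn_k(x)=\exists y\,\big(\tgt(x,y)\land(O(x)\leftrightarrow O(y))\land T_k(y)\big),\qquad
\out_k(x)=\exists y\,\big(\nxt(x,y)\land T_k(y)\big).
\]
We write $[\chi]\in\{0,1\}$ for the truth value of $\chi$, so an equation between such values abbreviates a Boolean combination. Now $\neg\psi_w(x)$ is the conjunction of the following groups.
\begin{description}
\item[(labels)] All unary predicates in $\varrho$, the $K_m$ and the $T_k$ are constant on cells. Every point satisfies exactly one $\ell\in\Lambda$ and exactly one $K_m$.
\item[(branching)] $\forall x\exists y\,\big(E_i(x,y)\land(O(x)\leftrightarrow O(y))\land K_m(y)\big)$, for $i=1,2$ and $m=1,2,3$.
\item[(control)] $\forall x\exists y\,\nxt(x,y)$. If $\nxt(x,y)$, then the instruction of $y$ is a successor of that of $x$.
\item[(flow)] $\forall x,y\,\big(\sib_i(x,y)\to\neg(T_k(x)\land T_k(y))\big)$, for $i=1,2$ and $k=0,1,2$;\\
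$\forall x\,(\inn_0(x)\leftrightarrow\out_0(x))$;\\
$\forall x\,\big(\ell(x)\to[\out_k(x)]-[\inn_k(x)]=\delta_k(\ell)\cdot[\inn_0(x)]\big)$, for $\ell\in\Lambda$ and $k=1,2$.
\item[(test)] $\forall x\,(\ell(x)\to\neg T_k(x))$, for $\ell\in\Lambda$ and $k\in\zeta(\ell)$.
\item[(start)] $S(x)\land T_0(x)$; some $\nxt$-path beginning with $x$ spells $w$;\\
$\forall x\,(S(x)\to\neg T_1(x)\land\neg T_2(x))$.
\item[(head)] $\forall x,y\,\big(S(x)\land T_0(x)\land S(y)\land T_0(y)\to E_1(x,y)\land E_2(x,y)\big)$.
\end{description}
Both formulas are equality-free, and every conjunct except \textbf{(head)} is guarded. Let $\psi^c_w$ be the \GFTc-formula obtained by replacing \textbf{(head)} with the stronger condition
\[
\forall x\,\big(S(x)\land T_0(x)\to E_1(x,c)\land E_2(x,c)\big).
\]

\begin{theorem}\label{thm:monadic}
Let $\psi\in\{\psi_w,\psi^c_w\}$. If $w$ is a prefix of a run, then $\varphi$ and $\psi$ have no \CT-interpolant. Otherwise, they have an equality-free \GFT-interpolant.
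\end{theorem}
\begin{proof}
Suppose $w$ is a prefix of a run $\ell_0\ell_1\dots$. For a set $I$, let $\Cmf_I$ be the $\varrho$-structure on $\N\times I\times I$ in which $(t,u,v)$ is an edge from $(t,u)$ to $(t+1,v)$. Two edges are $E_1$-equivalent if they share the endpoint with an even first coordinate. They are $E_2$-equivalent if they share the one with an odd first coordinate. The point $(t,u,v)$ satisfies the instruction $\ell_t$, satisfies $O$ iff $t$ is odd, and satisfies $S$ iff $t=0$. All cells are singletons.

Let $\Amf$ be $\Cmf_{\{0,1\}}$ with $Q$ true iff $u=v$. Then $\Amf\models\varphi$. Let $\Bmf$ be $\Cmf_\N$ with $K_m$ true iff $u+v\equiv m\pmod3$, with $T_0=\{(t,0,0)\mid t\in\N\}$, and with $c=(0,0,0)$. To define $T_k$ for $k=1,2$, put
\[
J_t=\begin{cases}\{0,\dots,n_k(t)-1\}&\text{if }\delta_k(\ell_t)=-1,\\ \{1,\dots,n_k(t)\}&\text{otherwise,}\end{cases}
\qquad
I_{t+1}=\begin{cases}J_t\setminus\{0\}&\text{if }\delta_k(\ell_t)=-1,\\ J_t&\text{if }\delta_k(\ell_t)=0,\\ J_t\cup\{0\}&\text{if }\delta_k(\ell_t)=1,\end{cases}
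\]
and $I_0=\emptyset$. Then $|I_t|=|J_t|=n_k(t)$. Choose bijections $f_t\colon I_t\to J_t$, and let $T_k$ consist of all $(t,u,f_t(u))$. At the vertex $(t+1,v)$, the head enters and leaves iff $v=0$. A $T_k$-edge enters iff $v\in J_t$ and leaves iff $v\in I_{t+1}$. So \textbf{(flow)} holds. The other groups are immediate, and $\neg\psi$ is true at $(0,0,0)$.

Relate points of $\Amf$ and $\Bmf$ that have the same first coordinate. In both structures, the links from a point at time $t$ to the points at time $s$ are as follows. If $s=t$, all four combinations of $E_1$ and $E_2$ occur. If $|s-t|=1$, the empty link occurs, and so does the one $E_i$ determined by the common level. Otherwise, only the empty link occurs. So our relation is a weak $\FOT(\varrho)$-bisimulation, and Lemma~\ref{blowup} excludes a \CT-interpolant.

\smallskip
For the second claim, suppose there is no equality-free \GFT-interpolant. By Lemmas~\ref{blowup} and~\ref{criterion}, there are $\GFT(\varrho)$-bisimilar models $\Amf\models\varphi(a)$ and $\Bmf\models\neg\psi(b)$. Let $\sim$ be the largest $\GFT(\varrho)$-bisimulation on their disjoint union. We first show that
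\begin{equation}\label{uniform}
\text{if $d,d'\in\Bmf$ are $E_i$-equivalent and agree on $O$, then $d\sim d'$.}
\end{equation}
By \textbf{(branching)}, some point $z$ of their $E_i$-class agrees with them on $O$ and satisfies a $K_m$ that is false at both. As $K_m$ is constant on cells, we have $\sib_i(z,d)$ and $\sib_i(z,d')$. So $\Amf$ has points $\bar z\sim z$, $\bar d\sim d$ and $\bar d'\sim d'$ with $\sib_i(\bar z,\bar d)$ and $\sib_i(\bar z,\bar d')$. By $\varphi$, the points $\bar d,\bar d'$ agree on $Q$, and so they are not $\sib_i$-related. Since they are $E_i$-equivalent and agree on $O$, they lie in one cell. Swapping them is an automorphism of the $\varrho$-reduct of $\Amf$. Hence $\bar d\sim\bar d'$, which proves~\eqref{uniform}.

Take an infinite $\nxt$-path $b=b_0,b_1,\dots$ whose sequence of instructions $\ell_0\ell_1\dots$ begins with $w$. Let $D_t=\{d\in\Bmf\mid d\sim b_t\}$, and let $V_t$ be the set of targets of the points in $D_t$. By~\eqref{uniform}, $D_t$ is the set of all incoming points of the vertices in $V_t$. By bisimilarity, every point of $D_t$ has a $\nxt$-successor in $D_{t+1}$, and every point of $D_{t+1}$ has a $\nxt$-predecessor in $D_t$. So, by~\eqref{uniform} again, $D_{t+1}$ is the set of all outgoing points of the vertices in $V_t$.

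Let $N_k(t)$ be the number of cells contained in $D_t\cap T_k$. By the first line of \textbf{(flow)}, a vertex has at most one incoming and at most one outgoing $T_k$-cell. So $N_k(t)$ counts the vertices in $V_t$ with an incoming $T_k$-cell, and $N_k(t+1)$ counts those with an outgoing one. All points of $D_0$ satisfy $S$, so \textbf{(start)} and \textbf{(head)} give $N_0(0)=1$ and $N_1(0)=N_2(0)=0$. All points of $D_t$ satisfy $\ell_t$. By induction, the rest of \textbf{(flow)} gives
\[
N_0(t+1)=1,\qquad N_k(t+1)=N_k(t)+\delta_k(\ell_t)\quad(k=1,2).
\]
Thus $n_k(t)=N_k(t)\ge0$. By \textbf{(test)}, $N_k(t)=0$ whenever $k\in\zeta(\ell_t)$. So $\ell_0\ell_1\dots$ is a run with prefix $w$.
\end{proof}

\section{Undecidability with One Ordinary Binary Predicate}\label{onebinary}

A \emph{tiling system} is a finite set $\mathcal T$ of tiles with relations $\mathcal H,\mathcal V\subseteq\mathcal T^2$. A \emph{tiling} is a map $\N^2\to\mathcal T$ that sends horizontally consecutive points to pairs in $\mathcal H$ and vertically consecutive ones to pairs in $\mathcal V$. A word $w\in\mathcal T^+$ \emph{begins a tiling} if it is a prefix of the bottom row of one. We fix a system for which the set of such words is co-r.e.-hard. It is obtained by the usual encoding of a universal Turing machine~\cite{BGG}, with $w$ describing the initial configuration.

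\begin{lemma}\label{grid}
Let $\hh,\vv$ be serial relations on a set labelled by tiles, such that $\hh$-pairs have labels in $\mathcal H$ and $\vv$-pairs have labels in $\mathcal V$. Suppose that
\begin{equation}\label{confl}
\hh(d,d_1),\ \vv(d,d_2)\text{ and }\hh(d_2,d_3)\quad\text{imply}\quad\vv(d_1,d_3).
\end{equation}
Then the word spelled by any finite $\hh$-path begins a tiling.
\end{lemma}
\begin{proof}
Extend the path to an infinite one. Given an infinite $\hh$-path, start another at a $\vv$-successor of its first element. By~\eqref{confl} and induction, the $n$th elements of the two paths are $\vv$-related, for all $n$. Repeating this produces the rows of a tiling.
\end{proof}

Let $R$ be an ordinary binary predicate. Let $\varrho$ consist of $R$ and the unary predicates $G$, $t\in\mathcal T$, and $C_q$ for $q\in\Z_3^2$. Put
\[
\hh(x,y)=R(x,y)\land\bigvee_q\big(C_q(x)\land C_{q+(1,0)}(y)\big),\quad
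\vv(x,y)=R(x,y)\land\bigvee_q\big(C_q(x)\land C_{q+(0,1)}(y)\big).
\]
We define three versions of $\varphi$, using a fresh $Q$, an equivalence predicate $E'$ and a constant $c$:
\begin{align*}
\varphi_0={}&\forall x,y\,\big[G(x)\land G(y)\to\big(R(x,y)\leftrightarrow(Q(x)\leftrightarrow\neg Q(y))\big)\big],\\
\varphi_1={}&\forall x,y\,\big[E'(x,y)\land G(x)\land G(y)\to\big(R(x,y)\leftrightarrow(Q(x)\leftrightarrow\neg Q(y))\big)\big]\land{}\\
&\forall x,y\,\big[R(x,y)\land G(x)\land G(y)\to E'(x,y)\big],\\
\varphi_c={}&G(c)\land\forall x\,\big[\neg G(x)\to R(x,c)\land R(c,x)\big].
\end{align*}
To each of them we add tautologies mentioning the remaining symbols of $\varrho$. Note that $\varphi_1$ is in \GFT, $\varphi_c$ is in \GFTc, and $\varphi_0,\varphi_c$ have no equivalence predicate.

The grid will consist of bisimulation classes of points outside $G$. Using an equivalence predicate $E$, the formula $\neg\psi_w$ enforces~\eqref{confl} at the points marked by a predicate $Z$, and only there. The points in $G$ ensure that every class contains a marked point. For this, we play triangles against complete bipartite graphs; a similar conflict between odd cycles and 2-colourings refutes the CIP in~\cite{JW21}. The predicates $E$ and $E'$ may be equal or different.

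With fresh unary $Z,X,Y,W,K_1,K_2,K_3$, let $\neg\psi_w(x)$ be the conjunction of the following groups, each of which is expressible in equality-free \GFT.
\begin{description}
\item[(tiling)] Points in $G$ satisfy no $C_q$. Every point outside $G$ satisfies exactly one $C_q$ and exactly one tile, and has an $\hh$-successor and a $\vv$-successor. The tiles of $\hh$-pairs are in $\mathcal H$, and those of $\vv$-pairs are in $\mathcal V$.
\item[(edges)] $R$ is symmetric; \ $\forall x\exists y\,(R(x,y)\land G(y))$;\\
$\forall x,y\,\big(R(x,y)\land(G(x)\leftrightarrow G(y))\to E(x,y)\big)$.
\item[(square)] $\forall x,y\,(Z(x)\land\hh(x,y)\to X(y))$; \ $\forall x,y\,(Z(x)\land\vv(x,y)\to Y(y))$;\\
$\forall x,y\,(Y(x)\land\hh(x,y)\to W(y))$; \ $\forall x,y\,(E(x,y)\land X(x)\land W(y)\to\vv(x,y))$.
\item[(triangle)] The \emph{colours} $K_1,K_2,K_3$ partition $G$. Every point of $G$ is $E$-equivalent to points of all three colours. $E$-equivalent points of $G$ are $R$-related iff their colours differ.
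\item[(marking)] $\forall x,y\,\big(R(x,y)\land G(x)\land\neg K_3(x)\land\neg G(y)\to Z(y)\big)$.
\item[(start)] $\neg G(x)$; \ $\forall y\,(R(x,y)\to\neg K_3(y))$; \ some $\hh$-path beginning with $x$ spells $w$.
\end{description}

\begin{theorem}\label{thm:binary}
If $w$ begins a tiling, then neither $\varphi_0,\psi_w$ nor $\varphi_1,\psi_w$ have a \CT-interpolant, and $\varphi_c,\psi_w$ have no \GFTc-interpolant. Otherwise, all three pairs have \ML-interpolants.
\end{theorem}
\begin{proof}
Suppose $w$ begins a tiling $\tau$. The structure $\Bmf$ has \emph{grid points} $(p,z)\in\N^2\times\N^2$ and three points $g_1,g_2,g_3$, which form $G$. We call $p$ the \emph{position} of $(p,z)$. This point satisfies the tile $\tau(p)$ and the $C_q$ with $q\equiv p\pmod3$. The $E$-classes are $G$ and the sets $\N^2\times\{z\}$. We make $Z$, $X$, $Y$, $W$ true at $(p,z)$ iff $p-z$ is $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$, respectively. The point $g_m$ has colour $K_m$. The symmetric relation $R$ joins
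\begin{itemize}
\item $(p,z)$ and $(p',z)$ whenever $p$ and $p'$ are neighbours in $\N^2$;
\item any two distinct points of $G$;
\item $g_1$ and $g_2$ to all points in $Z$, and $g_3$ to all other grid points.
\end{itemize}
Then $\neg\psi_w$ is true at $((0,0),(0,0))$. Obtain $\Amf$ from $\Bmf$ by deleting $g_2$, interpreting $E'$ as $E$, and putting $Q=\{g_1\}$. Then $\Amf$ satisfies $\varphi_0$ and $\varphi_1$.

Relate the grid points of $\Amf$ and $\Bmf$ that have the same position, and relate all points in $G$. In both structures, the links are as follows.
\begin{itemize}
\item From a grid point at position $p$ to those at position $p'$, there are two links. One is empty. The other contains $E$, and contains $R$ iff $p$ and $p'$ are neighbours.
\item From a grid point to $G$, and from a point of $G$ to the grid points at any given position, there are two links: the empty one and the symmetric $R$-link without $E$.
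\item From a point of $G$ to $G$, there are two links: $E$ with $R$, and $E$ without $R$.
\end{itemize}
So we have a weak $\FOT(\varrho\cup\{E\})$-bisimulation, and Lemma~\ref{blowup} excludes \CT-interpolants for $\varphi_0$ and $\varphi_1$. For $\varphi_c$, put $c=g_1$ and add to $\Amf$ all $R$-edges between $g_1$ and the grid points, in both directions. The non-empty links listed above do not change, so the same relation is a weak $\GFT(\varrho)$-bisimulation. As $c$ is not shared, Lemma~\ref{blowup} excludes a \GFTc-interpolant.

\smallskip
Now suppose that one of the three pairs $\varphi,\psi_w$ has no $\ML(\varrho)$-interpolant. Lemma~\ref{criterion} gives $\ML(\varrho)$-bisimilar models $\Amf\models\varphi(a)$ and $\Bmf\models\neg\psi_w(b)$. Let $\sim$ be the largest $\ML(\varrho)$-bisimulation on their disjoint union. Let $B_0$ be the set of points $R$-reachable from $b$. Each of them is $\sim$-equivalent to a point of $\Amf$. We claim that
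\begin{equation}\label{marked}
\text{every $d\in B_0\setminus G$ is $\sim$-equivalent to a point of $\Bmf$ in $Z$.}
\end{equation}
By \textbf{(marking)}, it suffices to find a point of $\Bmf$ in $G\setminus K_3$ with an $R$-successor equivalent to $d$.

First let $\varphi$ be $\varphi_0$ or $\varphi_1$. By \textbf{(edges)}, $d$ has an $R$-neighbour $g\in G$. By \textbf{(triangle)}, $g$ lies on a closed $R$-walk of length three in $G$. So $\Amf$ has an $R$-walk $a_0,a_1,a_2,a_3$ in $G$ with $a_0\sim g\sim a_3$. By $\varphi$, the predicate $Q$ alternates along this walk and, in the case of $\varphi_1$, the walk stays in one $E'$-class. Hence $R(a_0,a_3)$. It follows that $g$ has an $R$-successor $g'\sim g$. Both $g$ and $g'$ are in $G$ and have a successor equivalent to $d$. By \textbf{(edges)} and \textbf{(triangle)}, their colours differ, so one of them is not in $K_3$.

Next let $\varphi=\varphi_c$. As $a\notin G$, we have $R(a,c)$. So $b$ has a successor $g\sim c$, which is in $G\setminus K_3$ by \textbf{(start)}. A point of $\Amf$ equivalent to $d$ is outside $G$, and so is a successor of $c$. Hence $g$ has a successor equivalent to $d$. This proves~\eqref{marked}.

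Consider the $\sim$-classes of the points in $B_0\setminus G$. Each class has a well-defined tile. Say that two classes are $\hh$-related if some point (equivalently, every point) of the first has an $\hh$-successor in the second, and similarly for $\vv$. These relations are serial and respect $\mathcal H$ and $\mathcal V$. Suppose classes $d,d_1,d_2,d_3$ satisfy the premises of~\eqref{confl}. By~\eqref{marked}, there is $z\in d\cap Z$ in $\Bmf$. Choose $z_i\in d_i$ with $\hh(z,z_1)$, $\vv(z,z_2)$ and $\hh(z_2,z_3)$. By \textbf{(edges)}, these four points are $E$-equivalent. By \textbf{(square)}, we get $X(z_1)$, $W(z_3)$, and so $\vv(z_1,z_3)$. Thus~\eqref{confl} holds, and $w$ begins a tiling by Lemma~\ref{grid}.
\end{proof}

Satisfiability with three equivalence relations is known to be undecidable~\cite{KO12}. For completeness, we prove the precise form that we need.

\begin{lemma}\label{three}
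Satisfiability is co-r.e.-hard for equality-free \GFT-formulas over a fixed finite signature of unary predicates and three equivalence predicates.
\end{lemma}
\begin{proof}
A \emph{brick} is a set $\{m,m+1,m+2\}\times\{n,n+1\}\subseteq\Z^2$ with $m+n$ even, and its colour is $m\bmod3$. Distinct bricks of the same colour are disjoint, and every unit square lies in a brick. Let $E_i$ relate two points if they are equal or lie in one brick of colour $i$. These three equivalence relations are invariant under translations by $6\Z^2$.

Take predicates $C_q$ for $q\in\Z_6^2$. Let $\hh(x,y)$ be the disjunction, over all $q$, of the conjunction of $C_q(x)$, $C_{q+(1,0)}(y)$ and those $E_i(x,y)$ that hold between $p$ and $p+(1,0)$ for $p\equiv q\pmod6$. Define $\vv$ in the same way with $(0,1)$. Consider the formula which says that every point has exactly one $C_q$ and one tile, that $\hh,\vv$ are serial and respect $\mathcal H,\mathcal V$, that an $\hh$-path from $x$ spells $w$, and that
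\[
\forall x,y\,\big(E_i(x,y)\land C_q(x)\land C_{q+(0,1)}(y)\to\vv(x,y)\big)\quad\text{for all $i$ and $q$.}
\]
If $w$ begins a tiling, this formula is satisfied in $\N^2$. Conversely, take any model and points satisfying the premises of~\eqref{confl}, with $C_q(d)$. They are all $E_i$-equivalent, where $i$ is the colour of a brick containing the unit square at $q$. So the displayed axiom gives $\vv(d_1,d_3)$, and Lemma~\ref{grid} applies.
\end{proof}

\section{The Decidable Cases}\label{decid}

In this section, we are given formulas $\theta_1(x),\theta_2(x)$, each with at most two equivalence predicates, and a signature $\varrho\subseteq\sig(\theta_1)\cap\sig(\theta_2)$. We decide whether they have a separator in $\varrho$. Every procedure makes elementarily many calls to (F1) or (F2) on formulas of elementary size, and so runs in elementary time. To count \emph{up to $2$} means to replace a cardinal $n$ by $\min(n,2)$.

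\subsection{Two Simple Cases}

\begin{lemma}\label{locfin}
Let $L\in\{\FOT,\GFT\}$ and $\theta_1,\theta_2\in\FOT$. The existence of an $L(\varrho)$-separator is decidable if $\varrho$ has no ordinary binary predicate and at most one equivalence predicate.
\end{lemma}
\begin{proof}
Let $E$ be the equivalence predicate in $\varrho$, or equality if there is none. The \emph{sort} of an $E$-class counts, up to 2, its points with each set of $\varrho$-atoms. The \emph{census} of a structure counts the classes of each sort up to 2 if $L=\FOT$, and lists the sorts that occur if $L=\GFT$. The \emph{invariant} of a point consists of its $\varrho$-atoms, the sort of its class, and the census. There are finitely many invariants, each defined by an $L(\varrho)$-formula. Between structures with the same census, having the same invariant is an $L(\varrho)$-bisimulation. So there is no separator if some invariant is consistent with each of $\theta_1$ and $\theta_2$. Otherwise, the disjunction of the invariants consistent with $\theta_1$ is a separator. Consistency is decidable by (F1).
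\end{proof}

\begin{lemma}\label{noeq}
The existence of a $\GFT(\varrho)$-separator is decidable for $\theta_1,\theta_2\in\FOT$ without equivalence predicates.
\end{lemma}
\begin{proof}
Take fresh unary $D_1,D_2$ and a fresh ordinary binary $U$. Let $\theta_j'(x)$ be the conjunction of $D_j(x)$, the relativisation of $\theta_j$ to $D_j$, and
\[
\bigwedge_{R\in\varrho}\forall x,y\,\big(R(x,y)\to(D_j(x)\leftrightarrow D_j(y))\big)\land\exists y\,U(y,x)\land\forall y\,\big(U(y,x)\to\forall x\,(U(y,x)\leftrightarrow D_j(x))\big).
\]
We claim that $\theta_1,\theta_2$ have $\GFT(\varrho)$-bisimilar models iff $\theta_1',\theta_2'$ have $\FOT(\varrho\cup\{U\})$-bisimilar ones. The latter is decidable by Lemma~\ref{criterion} and (F2), after renaming the other symbols apart.

$(\Rightarrow)$ Add to the model $\Amf_j$ of $\theta_j$ a new point, the hub, with $U$-edges to all old points and no other atoms. Take $\omega$ disjoint copies of the result, and let $D_j$ be the first copy of $\Amf_j$. Relate hubs to hubs, and copies of bisimilar points to each other. A move along a non-empty link is answered in the current copy, and a move along an empty link in another copy.

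$(\Leftarrow)$ The distinguished points have related $U$-predecessors, whose sets of $U$-successors are $D_1$ and $D_2$. So every point of $D_1$ is related to a point of $D_2$, and conversely. As $D_j$ is closed under non-empty $\varrho$-links, we get a $\GFT(\varrho)$-bisimulation between the substructures on $D_1$ and $D_2$.
\end{proof}

\begin{corollary}\label{constants}
For $\theta_1,\theta_2\in\GFTc$, the existence of a $\GFTc(\varrho)$-separator is decidable under the assumption of Lemma~\ref{locfin} on $\varrho$, and also if $\theta_1,\theta_2$ have no equivalence predicates.
\end{corollary}
\begin{proof}
Write ground atoms $\alpha(c)$ as $\exists x\,(x=c\land\alpha(x))$. Then replace the atoms $x=c$, $R(x,c)$ and $R(c,x)$ by new unary predicates. Add to each $\theta_j$ the \FOT-sentences that give these predicates their meaning, for all $R,c\in\sig(\theta_j)$. In $\varrho$, replace the constants by the new predicates built from symbols of $\varrho$. The \GFTc-separators for the old instance translate into \GFT-separators for the new one, and back. Now apply Lemma~\ref{locfin} or~\ref{noeq}.
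\end{proof}

\subsection{Guarded Formulas with Equivalence Relations on One Side}

Let $\theta\in\GFT$. Denote by $\cl(\theta)$ the set of its subformulas with at most one free variable, written with the variable $x$, together with all atoms $P(x)$ and $R(x,x)$ over $\sig(\theta)$. Write $\lk$ for $\lk_{\sig(\theta)}$. The \emph{type} $\tp(a)$ of a point $a$ is the set of formulas in $\cl(\theta)$ true at $a$. Its \emph{star} is
\[
\st(a)=\{(\lk(a,a'),\tp(a'))\mid a'\ne a,\ \lk(a,a')\ne\emptyset\},
\]
and its \emph{profile} is the pair $(\tp(a),\st(a))$. We denote the components of a profile $p$ by $t_p$ and $\st_p$. There are finitely many profiles, and each is defined by a \GFT-formula.

\begin{lemma}\label{truth}
Let $a\mapsto p(a)$ map the points of $\Amf'$ onto the set of profiles realised in $\Amf$. Suppose that, for every $a\in\Amf'$:
\begin{description}
\item[(t1)] $a$ satisfies exactly those atoms $P(x)$ and $R(x,x)$ that belong to $t_{p(a)}$;
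\item[(t2)] for every $(\lambda,t)\in\st_{p(a)}$, there is $a'\ne a$ with $\lk(a,a')=\lambda$ and $t_{p(a')}=t$;
\item[(t3)] if $a'\ne a$ and $\lk(a,a')\ne\emptyset$, then some pair of distinct points of $\Amf$ has this link and the types $t_{p(a)},t_{p(a')}$.
\end{description}
Then $\tp(a)=t_{p(a)}$ for all $a\in\Amf'$.
\end{lemma}
\begin{proof}
We use induction on the formulas in $\cl(\theta)$. Atoms are covered by (t1), and sentences $\exists y\,\chi$ by the surjectivity of $p$. Consider $\exists y\,(\gamma\land\chi)$, and let $b\in\Amf$ have profile $p(a)$. The truth of $\gamma\land\chi$ at a pair depends only on whether its points are equal, on their link, and on simpler formulas of $\cl(\theta)$ at the two points. So $a$ is a witness for itself iff $b$ is. Any other witness has a non-empty link. A witness $b'\ne b$ for $b$ yields one for $a$ by (t2). A witness $a'\ne a$ for $a$ yields, by (t3), a point of $\Amf$ of type $t_{p(a)}$ that satisfies the formula.
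\end{proof}

\begin{theorem}\label{oneside}
The existence of a $\GFT(\varrho)$-separator is decidable for $\theta_1,\theta_2\in\GFT$ such that $\theta_1$ has no equivalence predicate.
\end{theorem}
\begin{proof}
Profiles refer to $\theta_1$. Call $(\Pi,p_0)$ \emph{admissible} if $\Pi$ is the set of profiles realised in some structure, $p_0\in\Pi$, and $\theta_1\in t_{p_0}$. The admissible pairs can be computed by (F1). Write $\lambda|_\varrho$ for the $\varrho$-part of a link $\lambda$. With fresh unary predicates $X_p$, $p\in\Pi$, let $\theta_{\Pi,p_0}(x)$ be an \FOT-formula expressing the following:
\begin{description}
\item[(s1)] $X_{p_0}(x)$ holds, every $X_p$ is non-empty, and the $X_p$ cover the domain;
\item[(s2)] the points in $X_p$ have the $\varrho$-atoms given by $t_p$;
\item[(s3)] if $b\in X_p$, $(\lambda,t)\in\st_p$ and $\lambda|_\varrho\ne\emptyset$, then there are $b'\ne b$ and $p'$ with $b'\in X_{p'}$, $t_{p'}=t$ and $\lk_\varrho(b,b')=\lambda|_\varrho$;
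\item[(s4)] if $b\in X_p$, $b'\ne b$ and $\lk_\varrho(b,b')\ne\emptyset$, then there are $(\lambda,t)\in\st_p$ and $p'$ with $b'\in X_{p'}$, $t_{p'}=t$ and $\lk_\varrho(b,b')=\lambda|_\varrho$.
\end{description}
By Lemma~\ref{criterion} and (F1), it is enough to show that $\theta_1,\theta_2$ have $\GFT(\varrho)$-bisimilar models iff $\theta_2\land\theta_{\Pi,p_0}$ is satisfiable for some admissible pair.

$(\Rightarrow)$ Read $(\Pi,p_0)$ off the model of $\theta_1$. Let $X_p$ consist of the points in the model of $\theta_2$ that are related to a point with profile $p$.

$(\Leftarrow)$ Let $\Bmf\models(\theta_2\land\theta_{\Pi,p_0})(b_0)$. We build a forest $\Amf'$ whose nodes are labelled by pairs $(b,p)$ with $b\in X_p$. There is a root for every such pair. A node labelled $(b,p)$ gets its one-variable atoms from $t_p$. For every $(\lambda,t)\in\st_p$ and every pair $(b',p')$ with $b'\in X_{p'}$ and $t_{p'}=t$, it gets a child labelled $(b',p')$ and attached by the link $\lambda$, provided that either $\lambda|_\varrho=\emptyset$, or $b'\ne b$ and $\lk_\varrho(b,b')=\lambda|_\varrho$. All other links are empty. This is a legitimate structure because $\theta_1$ has no equivalence predicate.

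Conditions (t1) and (t3) hold by construction, and (t2) holds by (s1) and (s3). So $\theta_1$ is true at the root labelled $(b_0,p_0)$. Relate each node labelled $(b,p)$ to $b$. By construction, (s1), (s2) and (s4), this is a $\GFT(\varrho)$-bisimulation.
\end{proof}

\subsection{Guarded Formulas Sharing Two Equivalence Relations}

The next theorem shows that the single unguarded conjunct \textbf{(head)} in Section~\ref{monadic} cannot be avoided. Like the mosaic methods of~\cite{JW21,AJMOW23,KTWZ25}, its proof records sets of types realised at bisimilar places. Here these places are cells, and new models are glued together from whole equivalence classes of the old ones.

\begin{theorem}\label{twoshared}
The existence of a $\GFT(\varrho)$-separator is decidable for $\theta_1,\theta_2\in\GFT$ if the binary predicates in $\varrho$ are exactly two equivalence predicates $E_1,E_2$.
\end{theorem}
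\begin{proof}
Let $\Amf_j\models\theta_j(a_j)$ for $j=1,2$. Profiles in $\Amf_j$ refer to $\theta_j$. The \emph{kind} of a cell of $\Amf_j$ consists of the index $j$ and the function that counts, up to 2, the points of the cell with each profile. A \emph{mark} is a set of kinds, and a \emph{marking} assigns a mark to every cell of $\Amf_1$ and $\Amf_2$. The \emph{$i$-pattern} of a cell counts, up to 2, the cells with each mark in its $E_i$-class. A marking is \emph{good} if the following conditions hold.
\begin{description}
\item[(m1)] The same marks occur in $\Amf_1$ and $\Amf_2$. The points $a_1,a_2$ have the same $\varrho$-atoms, and their cells have the same mark.
\item[(m2)] Cells with the same mark have, up to 2, equally many points with each set of $\varrho$-atoms.
\item[(m3)] If cells $c,d$ have the same mark and $i\in\{1,2\}$, then some cell has the kind and mark of $c$ and the $i$-pattern of $d$.
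\end{description}
In (m2) and (m3), cells range over both structures.

Represent marks by unary predicates. The \emph{record} of a point consists of its profile and the kind, mark and two patterns of its cell. There are finitely many records, each defined by an \FOT-formula. Goodness depends only on the sets of records realised in $\Amf_1,\Amf_2$ and on the records of $a_1,a_2$. So, by (F1), we can decide whether models with a good marking exist. If they exist, they can be chosen countable. By Lemma~\ref{criterion}, it remains to prove that such models exist iff $\theta_1,\theta_2$ have $\GFT(\varrho)$-bisimilar models.

\medskip\noindent\emph{From a bisimulation to a good marking.}
Let $\sim$ be the largest $\GFT(\varrho)$-bisimulation on the disjoint union of the models. Write $c\approx d$ if the cells $c,d$ meet a common $\sim$-class. Then they meet the same $\sim$-classes, so $\approx$ is an equivalence relation. Mark $c$ by the set of kinds of all cells $d\approx c$. Condition (m1) is clear.

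If $c\approx d$, then $c$ and $d$ have the same counts as in (m2), and the same $i$-patterns. Indeed, one point or cell is matched by one move of the bisimulation. A second, different point is matched by a further move inside the cell, and a second, different cell by a further move along $E_i\land\neg E_{3-i}$. Now suppose $c$ and $d$ merely have the same mark. The kind of $c$ belongs to this mark, so some $c'\approx d$ has the kind of $c$. This $c'$ witnesses (m3). It also gives (m2), because the kind of a cell determines the counts in question.

\medskip\noindent\emph{From a good marking to a bisimulation.}
Let $\Amf_1,\Amf_2$ be countable and have a good marking. We proceed in four steps.

\smallskip\noindent\emph{Step 1: a common template.}
We build a forest $F$ whose edges carry marks and have one endpoint of side 1 and one of side 2. Start with one isolated edge for each mark that occurs. An untreated vertex $v$, of side $i$ say, has a single edge, with some mark $m$. To treat $v$, let $\pi_v$ be the $i$-pattern of some cell with mark $m$. For every mark $m'\ne m$ with $\pi_v(m')>0$, attach to $v$ an edge with mark $m'$ and a new other endpoint. Treat all vertices in this way, in $\omega$ rounds. In the end, $v$ has exactly one edge for each mark $m'$ with $\pi_v(m')>0$. For each such $m'$, some cell with mark $m'$ has the $i$-pattern $\pi_v$.

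\smallskip\noindent\emph{Step 2: forests over the template.}
Fix $j$. We build a forest $F_j$ whose edges we call \emph{blocks}. Each block has a kind $\kappa$ and lies over an edge $f$ of $F$, in such a way that some cell of $\Amf_j$ has kind $\kappa$ and the mark of $f$. The two endpoints of the block lie over those of $f$. Start with one isolated block for every such pair $(\kappa,f)$.

Let $u$ be an untreated vertex of side $i$, lying over $v$, whose only block has kind $\kappa$ and lies over $f$. By (m3) and Step 1, $\Amf_j$ has a cell $c$ with kind $\kappa$, the mark of $f$, and $i$-pattern $\pi_v$. Let $K_u$ be the $E_i$-class of $c$. For every other cell $d$ of $K_u$, attach to $u$ a block with the kind of $d$ and a new other endpoint. This block lies over the edge at $v$ that has the mark of $d$. Again, treat all vertices in $\omega$ rounds. The blocks at $u$ now correspond one-to-one to the cells of $K_u$. In particular,
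\begin{equation}\label{count}
\text{the number of blocks at $u$ over an edge at $v$ with mark $m$ is $\pi_v(m)$, up to 2.}
\end{equation}

\smallskip\noindent\emph{Step 3: the new models.}
Fill each block with new points, each having an \emph{intended profile}. If the kind of the block counts a profile $p$ as 0, 1 or 2, it gets 0, 1 or $\aleph_0$ points with intended profile $p$, respectively. One-variable atoms are set according to the intended profiles. For each vertex $u$, choose a map $h_u$ that sends every block at $u$ onto the corresponding cell of $K_u$ and takes intended profiles to actual ones. Such a map exists because $\Amf_j$ is countable. We define the links of distinct points $a,a'$ as follows.
\begin{itemize}
\item If they lie in different blocks at a vertex $u$, they get the link of $(h_u(a),h_u(a'))$.
\item If they lie in one block, let $u$ be its endpoint of side 1. They get the link of $(h_u(a),h_u(a'))$ if these images differ. If the images coincide, their cell contains another point $a''$ with the same profile. Then $a,a'$, taken in one of the two orders, get the link of $(h_u(a),a'')$.
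\item All other links are empty.
\end{itemize}
Two blocks share at most one vertex, so there are no conflicts. Moreover, $E_i$ relates two points iff their blocks have the same endpoint of side $i$, so it is an equivalence relation. Every profile realised in $\Amf_j$ occurs as an intended one, and (t1) and (t3) hold. Condition (t2) holds for all $(\lambda,t)$ such that $\lambda$ contains $E_1$ or $E_2$. To see this, let $u$ be the endpoint of side 1 if $\lambda$ contains $E_1$, and of side 2 otherwise. Take a witness for $h_u(a)$ in $K_u$, and pull it back along $h_u$.

To supply the remaining witnesses, take disjoint copies of this structure, indexed by the pairs $(n,\lambda')$ with $n\in\N$ and $\lambda'$ a link. Suppose a point in a copy $(n,\lambda')$ needs a witness $(\lambda,t)$ such that $\lambda$ contains neither $E_1$ nor $E_2$. Join it by $\lambda$ to a point of intended type $t$ in the copy $(n+1,\lambda)$. No pair is used twice, and the new links involve no symbol of $\varrho$. By Lemma~\ref{truth}, every point of the resulting structure $\Amf_j'$ has its intended type.

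\smallskip\noindent\emph{Step 4: the bisimulation.}
Relate $a\in\Amf'_1$ and $b\in\Amf'_2$ if they have the same $\varrho$-atoms and their blocks lie over the same edge of $F$. By (m1), both structures have blocks over every edge. So, by (m2), every point is related to some point.

Let $a,b$ be related, and let $a'\ne a$ have a non-empty $\varrho$-link to $a$. If $a'$ is in the block of $a$, then (m2) gives a matching $b'\ne b$ in the block of $b$. Otherwise, $a'$ is in another block at the endpoint of some side $i$, lying over an edge $f'$. By~\eqref{count}, the side-$i$ endpoint of the block of $b$ has a block over $f'$ other than that of $b$. By (m2), it contains a matching $b'$. The converse direction is symmetric, so we have a $\GFT(\varrho)$-bisimulation.

Finally, take an edge $f$ of $F$ with the common mark of the cells of $a_1$ and $a_2$. Each $\Amf_j'$ has a point over $f$ whose intended profile is that of $a_j$. These two points satisfy $\theta_1$ and $\theta_2$, respectively, and are related by (m1).
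\end{proof}

\section{The Classification}\label{classif}

Recall that $e_j$ is the number of equivalence predicates in $\sigma_j$. The numbers of equivalence predicates and of ordinary predicates in $\sigma_1\cap\sigma_2$ are $e$ and $r$, respectively. We can now state our main result.

\begin{theorem}\label{main}
Let $L\in\{\FOT,\GFT,\GFTc\}$. The problem $L$-IEP$(\sigma_1,\sigma_2)$ is r.e.-complete if one of the following holds:
\begin{enumerate}
\item $\max(e_1,e_2)\ge3$;
\item $r\ge1$ and $\min(e_1,e_2)\ge1$;
\item $L\ne\GFT$, $r\ge1$ and $\max(e_1,e_2)\ge1$;
\item $L\ne\GFT$ and $e\ge2$.
\end{enumerate}
In all other cases, it is decidable in elementary time. The same classification holds for the equality-free versions of \FOT{} and \GFT. All lower bounds hold for equality-free formulas over a fixed finite signature, with one of the two formulas fixed.
\end{theorem}
\begin{proof}
The problem is r.e., because we can enumerate candidate interpolants together with first-order proofs. A formula $\iota$ is an interpolant for $\varphi,\psi$ iff $\neg\iota$ is one for $\neg\psi,\neg\varphi$. So the roles of $\sigma_1$ and $\sigma_2$ are symmetric.

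Case 1 follows from Lemma~\ref{three}, as $\varphi$ and $\bot$ have an interpolant iff $\varphi$ is unsatisfiable. Case 2 follows from Theorem~\ref{thm:binary} with $\varphi_1$, choosing $E'\in\sigma_1$ and $E\in\sigma_2$. Case 3 follows from the same theorem, with $\varphi_0$ for \FOT{} and $\varphi_c$ for \GFTc. Case 4 follows from Theorem~\ref{thm:monadic}, with $\psi_w$ for \FOT{} and $\psi^c_w$ for \GFTc.

Suppose none of 1--4 holds, so that $e_1,e_2\le2$. Put $\theta_1=\varphi$, $\theta_2=\neg\psi$ and $\varrho=\sig(\varphi)\cap\sig(\psi)$. If $L\ne\GFT$, then either $e_1=e_2=0$, or $r=0$ and $e\le1$. For \FOT, we apply (F2) or Lemma~\ref{locfin}. For \GFTc, we apply Corollary~\ref{constants}. If $L=\GFT$, then either some $e_j$ is $0$, and Theorem~\ref{oneside} applies, or $r=0$. In the latter case, we apply Theorem~\ref{twoshared} if $\varrho$ contains two equivalence predicates, and Lemma~\ref{locfin} otherwise.

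By Lemma~\ref{blowup}, equality-free formulas of \FOT{} or \GFT{} have an interpolant in that logic iff they have an equality-free one. This transfers all bounds to the equality-free versions.
\end{proof}

An \emph{explicit $\varrho$-definition of $\chi(x)$ modulo $\theta(x)$} is a $\varrho$-formula $\iota(x)$ with $\theta\models\chi\leftrightarrow\iota$. Let $\tau\subseteq\sigma$ be sets of binary predicates. The problem $L$-EDEP$(\sigma,\tau)$ asks whether such a definition exists in $L$, given a finite $\varrho$ with binary predicates in $\tau$ and $L$-formulas $\theta,\chi$ with binary predicates in $\sigma$.

\begin{corollary}
Let $L$ be any of the logics in Theorem~\ref{main}, and let $\sigma$ contain $k$ equivalence predicates. Then $L$-EDEP$(\sigma,\tau)$ is r.e.-complete in the following cases, and elementary in all others:
\begin{enumerate}
\item $k\ge3$;
\item $k\ge1$ and $\tau$ contains an ordinary predicate;
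\item $\tau$ contains two equivalence predicates, and $L$ is not \GFT{} or its equality-free version.
\end{enumerate}
\end{corollary}
\begin{proof}
We use the usual reductions between the two problems, cf.~\cite{JW21,KWZ23}. Let $\sigma'$ be $\sigma$ with the predicates outside $\tau$ replaced by fresh copies. Note that renaming the symbols outside $\varrho$ in one formula does not affect separators in $\varrho$. The $\varrho$-definitions of $\chi$ modulo $\theta$ are the separators in $\varrho$ for $\theta\land\chi$ and $\theta\land\neg\chi$. After renaming and adding tautologies that mention $\varrho$, this is an instance of $L$-IEP$(\sigma,\sigma')$. Conversely, take an instance $\varphi,\psi$ of the latter with shared signature $\varrho$, and rename the binary predicates of $\psi$ back into $\sigma$. For a fresh $D$, the interpolants of the original instance are the $\varrho$-definitions of $D(x)$ modulo $(D(x)\land\varphi)\lor(\neg D(x)\land\neg\psi)$. It remains to apply Theorem~\ref{main} with $e_1=e_2=k$.
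\end{proof}

\section{Open Problems}\label{open}

Theorem~\ref{main} settles decidability for every binary vocabulary, but it leaves several questions.
\begin{itemize}
\item What is the exact complexity of the decidable cases? We have only proved elementary upper bounds, and have not tried to optimise those in Theorems~\ref{oneside} and~\ref{twoshared}.
\item Where is the border over finite structures? \GFT{} with two equivalence relations lacks the finite model property~\cite{KO12}, and the models built in Section~\ref{decid} are infinite in general.
\item What is the classification if equivalence predicates may occur only as guards? Our reductions also use them in other positions.
\end{itemize}

\end{document}
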